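# A short proof of the minimax rates in Woodroofe's one-armed bandit problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldenshluger and Zeevi (2009) found the minimax rates of the regret and of the inferior sampling rate for the one-armed bandit with a covariate. We give a short, elementary proof. All the upper bounds come from one policy and one geometric series, with no concentration inequality. All the lower bounds come from one two-point test. The policy is optimal for every margin exponent at once, which settles a question left open in that paper. The logarithmic lower bounds hold for all policies, not only threshold policies.

## 1. The theorem

### The model

In round $t=1,2,\dots$ we see a covariate $X_t$ and then either *pass* ($\pi_t=0$) or *pull* ($\pi_t=1$). A pass pays $0$. A pull pays, and reveals,
$$Y_t=X_t-\theta+\varepsilon_t .$$
The $X_t$ are i.i.d. with law $P$. The $\varepsilon_t$ are i.i.d. $N(0,\sigma^2)$ and independent of the $X_t$. The instance $(\theta,P)$ is unknown. A policy chooses $\pi_t$ from $X_t$ and the past observations. The oracle plays $\pi_t^*=\mathbf 1\{X_t\ge\theta\}$.

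As in Goldenshluger and Zeevi [GZ], fix $\alpha,C_*,\mu>0$, $x_0\in(0,\frac12)$ and $p\in(0,1)$ with $p_1:=p-C_*x_0^\alpha>0$. The class $\mathcal P_\alpha$ consists of the instances with
$$P[\theta-x,\theta+x]\le C_*x^\alpha\quad\text{for }0<x\le x_0,\tag{1}$$
$$p\le P[\theta,\infty)<1.\tag{2}$$
The subclass $\mathcal P'_\alpha$, which we assume is nonempty, also requires
$$\mathbb E|X-\theta|\le\mu.\tag{3}$$

We treat the two performance measures together. For $r\in\{0,1\}$ put
$$L_n=\sum_{t=1}^n\ell_t,\qquad \ell_t=\mathbb E\big[|X_t-\theta|^r\,\mathbf 1\{\pi_t\ne\pi_t^*\}\big],$$
and use the following notation.

| $r$ | $L_n$ | class $\mathcal P$ | $\beta$ | $m$ |
|---|---|---|---|---|
| $0$ | inferior sampling rate | $\mathcal P_\alpha$ | $\alpha$ | $1$ |
| $1$ | regret | $\mathcal P'_\alpha$ | $\alpha+1$ | $\mu$ |

### Previous results

The problem is due to Woodroofe [W]. The main result of [GZ], spread over their Theorems 1–4, is that the minimax value of $L_n$ over $\mathcal P$ has the order
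$$\sum_{k=1}^n k^{-\beta/2}\asymp\begin{cases}n^{1-\beta/2},&\beta<2,\\ \ln n,&\beta=2,\\ 1,&\beta>2.\end{cases}\tag{4}$$

Their upper bounds use a nearly myopic policy for $\beta>2$, and a forced sampling policy tuned to $x_0$ for $\beta\le2$. They leave open whether one policy can do both [GZ, Remark 4(3)]. The proofs use a self-normalized martingale inequality, two lemmas showing that the number of pulls grows linearly, and dyadic peeling.

Their lower bounds use a two-point test, a comparison between the two losses, and the van Trees inequality. The bound for $\beta=2$ is stated only for threshold policies.

Later work concerns related linear models:

- For two arms and $\alpha=1$, Goldenshluger and Zeevi [GZ2] prove a logarithmic regret bound, and a matching lower bound for all policies.
- Bastani, Bayati and Khosravi [BBK] analyse the greedy policy for every $\alpha$ under an additional covariate diversity assumption.
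- Song and Zhou [SZ] obtain logarithmic regret for $\alpha=1$ by truncating LinUCB at a time that depends on the horizon.

These upper bounds also rest on concentration inequalities and on showing that information grows linearly in time.

### Statement

Let $W_k$ be the value of $X_t-Y_t$ at the $k$th pull, and let $\hat\theta_k=(W_1+\dots+W_k)/k$.

> **The impatient policy.** Pull in round 1. Afterwards, if there have been $k$ pulls so far and $j\ge0$ passes since the last pull, pull if and only if
> $$X_t\ge\hat\theta_k-\frac{j\sigma}{\sqrt k}.$$

So each pass lowers the threshold by one standard error, and each pull resets it. The policy uses neither $n$ nor any parameter in (1)–(3).

**Theorem.**

**(a)** *For every $n$ and every instance in $\mathcal P$, the impatient policy satisfies*
$$L_n\le A_\beta\,C_*\sigma^\beta\sum_{k=1}^nk^{-\beta/2}+m\Big(1+\frac{2A_4\sigma^4}{x_0^4}\Big),$$
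*where $A_b<\infty$ depends only on $b$ and $p$.*

*Now let $\Theta$ be an interval of positive length. There is an $n_0$ such that the following hold for every $n\ge n_0$ and every policy, with suprema over the instances in $\mathcal P$ that have $\theta\in\Theta$.*

**(b)** $\sup L_n\ge0.15\,C_*\sigma^\beta n^{1-\beta/2}$.

**(c)** *If $\beta=2$, then* $\sup L_n\ge\frac1{500}\,C_*\sigma^2\ln n$.

Since $L_n$ is nondecreasing in $n$, the theorem gives the minimax order (4) in all three regimes. It also shows that the impatient policy attains that order for both losses and every $\alpha$.

### What is new

1. **The upper bound.** We sum the loss over pulls instead of over rounds. Earlier proofs must show that there are *at least* $cn$ pulls with high probability. We need only that there are *at most* $n$.
2. **The lower bounds.** Both losses and all regimes follow from one two-point inequality. Part (b) implies [GZ, Theorem 3], whose two bounds are at most $\frac18C_*\sigma^\beta n^{1-\beta/2}$. Part (c), which puts $\theta$ on a Cantor set, gives [GZ, Theorem 4] for all policies. The factor $C_*$, suppressed in that theorem, is necessary by (a). The argument also repairs a gap in the published proof; see the end of Section 3.

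Sections 2 and 3 contain the whole proof. The appendix is not needed for it. There we also derive the explicit bounds of [GZ, Theorems 1 and 2] for the two original policies.

**Convention.** We may generate $W_1,W_2,\dots$ in advance as i.i.d. $N(\theta,\sigma^2)$ variables, independent of the covariates, and let the $k$th pull reveal $W_k$. Each pull still reveals a fresh $N(\theta,\sigma^2)$ variable, so the law of the history is unchanged. This is the usual reward-stack model [LS, §4.6].

## 2. The upper bound

Let $g(u)$ be the expected loss of one round played with threshold $\theta+u$. Always $g(u)\le m$. A mistake requires $|X-\theta|\le|u|$, so (1) gives $g(u)\le C_*|u|^\beta$ when $|u|\le x_0$. Hence
$$g(u)\le C_*|u|^\beta+m\,(u/x_0)^4\qquad\text{for all }u.\tag{5}$$

Run the impatient policy forever. *Epoch $k$* consists of the rounds after the $k$th pull, up to and including the next pull. Call these rounds steps $j=0,1,\dots$.

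Fix $k$ and write $\hat\theta_k=\theta+\sigma G/\sqrt k$, where $G\sim N(0,1)$. Condition on the whole sequence $(W_i)$ and on the covariates up to the $k$th pull. The later covariates are still i.i.d. with law $P$, and step $j$ uses the threshold
$$\theta+\sigma(G-j)/\sqrt k .$$

At any step $i\ge G$ the threshold is at most $\theta$. By (2), such a step, if reached, ends the epoch with probability at least $p$. At least $j-|G|-1$ of the steps $0,\dots,j-1$ are of this kind. So step $j$ is reached with conditional probability at most $(1-p)^{j-|G|-1}$.

By (5), the expected loss of epoch $k$ is therefore at most
$$\mathbb E\sum_{j\ge0}(1-p)^{j-|G|-1}\,g\Big(\frac{\sigma(G-j)}{\sqrt k}\Big)\le\frac{A_\beta C_*\sigma^\beta}{k^{\beta/2}}+\frac{A_4\,m\,\sigma^4}{x_0^4\,k^2},\tag{6}$$
where
$$A_b:=\mathbb E\sum_{j\ge0}(1-p)^{j-|G|-1}|G-j|^b\le\mathbb E\bigg[\frac{(1+|G|)^b}{(1-p)^{1+|G|}}\bigg]\sum_{j\ge0}(1+j)^b(1-p)^j<\infty .$$

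Round 1 costs at most $m$, and rounds $2,\dots,n$ lie in epochs $1,\dots,n$. Summing (6) over $k\le n$ proves (a). ∎

**Remarks.** The proof does not use $p_1>0$. It also covers the case $\alpha=\infty$ of [GZ], where $P$ has no mass within $x_0$ of $\theta$, because (1) then holds with $\alpha=3$.

An exploration bonus that grows with the time since an action was last tried appears in Sutton [S]. Cutting time at consecutive pulls of one arm is used by Agrawal and Goyal [AG].

## 3. The lower bounds

The problem is invariant under a common shift of $\theta$ and the covariates. So we may assume that $\Theta$ contains $[0,a]$ for all small $a>0$.

**Lemma 1 (two points).** *Fix a policy and a covariate law $P$. If $0<\theta'-\theta\le2\sigma/\sqrt t$, then*
$$\ell_t(\theta)+\ell_t(\theta')\ge0.3\int_{(\theta,\theta')}\min(x-\theta,\theta'-x)^r\,P(dx).$$

*Proof.* Condition on $X_1,\dots,X_t$, whose law is the same in both instances, and suppose $X_t=x\in(\theta,\theta')$. The oracle pulls under $\theta$ and passes under $\theta'$.

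The decision $\pi_t$ is now a function of $W_1,\dots,W_t$, so it is a test between two Gaussian means. By the Neyman–Pearson lemma, the sum of its two error probabilities is smallest when it compares the sample mean with $(\theta+\theta')/2$. With $\Phi$ the standard normal distribution function, that sum is therefore at least
$$2\Phi\Big(-\frac{\sqrt t\,(\theta'-\theta)}{2\sigma}\Big)\ge2\Phi(-1)>0.3 .$$
Either error costs at least $\min(x-\theta,\theta'-x)^r$. Now integrate over the covariates. ∎

The next lemma is bookkeeping: it suffices to specify the covariate law near $\theta$.

**Lemma 2 (padding).** *The following holds for all sufficiently small $a>0$. Let $K\subset[0,a]$ be nonempty. Let $\nu$ be a measure on $[0,a]$ with $\nu[\theta-x,\theta+x]\le C_*x^\alpha$ for all $\theta\in K$ and $x>0$. Then there is a probability measure $P\ge\nu$ with $(\theta,P)\in\mathcal P$ for every $\theta\in K$.*

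*Proof.* Taking $x=a$ shows that $\nu$ has total mass at most $C_*a^\alpha$. Add to $\nu$ the density $\alpha C_*(y-a)^{\alpha-1}$ on $(2a,a+x_0]$ and an atom of mass $a$ at $-1$. The total so far is at most $C_*x_0^\alpha+a<1$. Put the remaining mass at $x_0+2a$.

Let $\theta\in K$ and $x\le x_0$. The interval $[\theta-x,\theta+x]$ misses both added atoms. If $x\le a$, it meets only $\nu$. Otherwise its mass is at most $C_*a^\alpha+C_*(x^\alpha-a^\alpha)$. This gives (1). Condition (2) follows from $a\le P(-\infty,\theta)\le a+C_*a^\alpha$.

As $a\to0$, the mean $\mathbb E|X-\theta|$ tends, uniformly in $\nu$ and $\theta$, to
$$\mu_0:=\int_0^{x_0}(1-C_*x^\alpha)\,dx.$$
Every instance satisfying (1) has $\mathbb E|X-\theta|=\int_0^\infty\mathbb P(|X-\theta|>x)\,dx>\mu_0$. Since $\mathcal P'_\alpha$ is nonempty, $\mu>\mu_0$. So (3) holds for small $a$. ∎

**Proof of (b).** Put $h=\sigma/\sqrt n$. For large $n$, Lemma 2 applies with $a=2h$, $K=\{0,2h\}$, and $\nu$ an atom of mass $C_*h^\alpha$ at $h$. Summing Lemma 1 over $t\le n$ gives
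$$L_n(0)+L_n(2h)\ge0.3\,n\,C_*h^{\alpha+r}=0.3\,C_*\sigma^\beta n^{1-\beta/2}.\qquad∎$$

**Proof of (c).** Here $\alpha\in\{1,2\}$ and $\alpha-1+r=1$. Fix a small $a$. Let $K\subset[0,a]$ be the middle-thirds Cantor set, that is, the set of points
$$\theta_\omega=2a\sum_{i\ge1}\omega_i3^{-i},\qquad\omega_i\in\{0,1\}.$$
Let $d(y)=\operatorname{dist}(y,K)$, and let $\nu$ have density $\frac12C_*\,d(y)^{\alpha-1}$ on $[0,a]$. Since $d(y)\le|y-\theta|$ for every $\theta\in K$, Lemma 2 applies. It gives a single covariate law $P$ that is admissible for all $\theta\in K$.

Draw the digits $\omega_i$ as independent fair bits. For $t\ge\sigma^2/a^2$, choose $k\ge1$ so that $h=a3^{-k}$ satisfies
$$\frac{\sigma}{3\sqrt t}\le h\le\frac{\sigma}{\sqrt t}.$$
Given all the digits except $\omega_k$, the parameter takes two equally likely values $\theta$ and $\theta'=\theta+2h$. Between them lies a gap $I$ of $K$ of length $h$. On $I$ we have $\min(x-\theta,\theta'-x)\ge d(x)$. By Lemma 1,
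$$\frac{\ell_t(\theta)+\ell_t(\theta')}2\ge0.15\cdot\frac{C_*}2\int_Id(x)\,dx=0.15\cdot\frac{C_*h^2}8\ge\frac{C_*\sigma^2}{480\,t}.$$
Average over the other digits and sum over $t$. For large $n$,
$$\sup_{\theta\in K}L_n(\theta)\ge\frac{C_*\sigma^2}{480}\sum_{\sigma^2/a^2\le t\le n}\frac1t\ge\frac{C_*\sigma^2}{500}\ln n.\qquad∎$$

This completes the proof of the theorem.

**Why a Cantor set?** The covariate law must not reveal $\theta$. The proof in [GZ, §5.5] lets this law depend on $\theta$, but counts only the Fisher information of the rewards. For $\alpha=1$ it takes $X$ uniform on $[\theta-\frac12,\theta+\frac12]$. There the midrange of the covariates estimates $\theta$ with mean squared error $O(t^{-2})$. Using it as a threshold gives bounded regret on that family.

For $\alpha=1$ one can simply fix a uniform law instead. For $\alpha=2$, a law that satisfies (1) at every point of an interval gives that interval no mass. The parameter set therefore needs gaps, and the Cantor set has them at every scale.

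## Appendix. The two original policies

Let $T_t$ be the number of pulls in rounds $1,\dots,t$. Both policies of [GZ] pull in round 1 and use a threshold $\gamma_t$ in round $t+1$.

- The *nearly myopic* policy has $\gamma_t=\hat\theta_{T_t}-\delta_t/\sqrt{T_t}$, where $\delta_t=2\sigma\sqrt{3\ln t}$.
- The *forced sampling* policy has $\gamma_t=\hat\theta_{T_t}$, but always pulls in the rounds $\lfloor e^{qi}\rfloor$, $i\ge2$. Here $0<q\le x_0^2/(12\sigma^2)$.

### A common step

Write $u=\lceil t/2\rceil$, and let $H$ be a set with $P(H)\ge\rho>0$. Let $E_t$ be an event determined by $(W_k)$ on which the policy pulls in every round $s\in(u,t]$ with $X_s\in H$. Put $F_t=E_t\cap\{T_t\ge\rho t/4\}$.

The number $Z$ of $s\in(u,t]$ with $X_s\in H$ is binomial with mean at least $\rho(t-1)/2$. On $E_t$ we have $T_t\ge1+Z$. Chernoff's bound $\mathbb P(Z\le\mathbb EZ/2)\le e^{-\mathbb EZ/8}$ gives
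$$\sum_t\mathbb P(F_t^c)\le\sum_t\mathbb P(E_t^c)+\sum_te^{-\rho(t-1)/16}\le\sum_t\mathbb P(E_t^c)+\frac{17}\rho.\tag{7}$$
If round $t+1$ is not forced, then
$$\ell_{t+1}=\mathbb E\,g(\gamma_t-\theta)\le m\,\mathbb P(F_t^c)+\mathbb E\big[g(\gamma_t-\theta)\mathbf 1_{F_t}\big].\tag{8}$$

### The nearly myopic policy

Let $E_t$ be the event that $\sqrt k\,|\hat\theta_k-\theta|\le\delta_u$ for all $k\le t$. The Gaussian tail bound gives $\mathbb P(E_t^c)\le2tu^{-6}\le4u^{-5}$, and these probabilities sum to less than $9$. On $E_t$,
$$\theta-2\delta_s/\sqrt{T_s}\le\gamma_s\le\theta\qquad(u\le s\le t).$$
So we may take $H=[\theta,\infty)$ and $\rho=p$. On $F_t$ we then have
$$|\gamma_t-\theta|\le\eta_t:=8\sqrt3\,\sigma\sqrt{\ln t/(pt)}.$$
If $\eta_t\le x_0$ for all $t\ge t_1$, then (7) and (8) give
$$L_n\le m\Big(t_1+9+\frac{17}p\Big)+C_*\sum_{t=t_1}^n\eta_t^\beta.\tag{9}$$

Let $t_0$ be the first time from which $\eta_t\le x_0$ always holds. For $\beta>2$, let $t_\beta$ be the first time from which $\eta_t^\beta\le t^{-(\beta+2)/4}$ always holds. (This is how $t_0$ and $t_\beta$ are used in the proofs of [GZ]. Read literally, their definitions both give $1$.)

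With $t_1=t_0$, inequality (9) gives their bounds (3.4) and (3.6). With $t_1=\max(t_0,t_\beta,2)$, the sum in (9) is at most $4/(\beta-2)$, which gives their (3.5) and (3.7). This is [GZ, Theorem 1].

### The forced sampling policy

For $v>0$ let $M_v=\sup_{k\ge v}|\hat\theta_k-\theta|$. A nonnegative martingale of mean one ever exceeds $c$ with probability at most $1/c$. Applied to $\exp\{\pm xk(\hat\theta_k-\theta)/\sigma^2-kx^2/(2\sigma^2)\}$, this gives
$$\mathbb P(M_v>x)\le2e^{-vx^2/(2\sigma^2)}.\tag{10}$$

Let $N_t$ be the number of forced rounds up to time $t$, counting round 1. For some constant $c_q$,
$$q^{-1}\ln t-c_q\le N_t\le1+q^{-1}\ln(t+1).$$
Take $E_t=\{M_{N_u}\le x_0\}$. By (10), $\mathbb P(E_t^c)\le2e^{-6qN_u}\le2e^{6qc_q}u^{-6}$, which is summable.

On $E_t$ we have $|\gamma_s-\theta|\le x_0$ for all $s\ge u$. So we may take $H=(\theta+x_0,\infty)$ and $\rho=p_1$. On $F_t$ we have $|\gamma_t-\theta|\le\min(x_0,M_{p_1t/4})$. Each forced round costs at most $m$. Integrating the tail (10) and using (7) and (8), we get
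$$L_n\le m\Big(\frac{\ln(n+1)}q+K_1\Big)+C_*J_n,\qquad J_n=\sum_{t=1}^n\int_0^{x_0}2\beta x^{\beta-1}e^{-p_1tx^2/(8\sigma^2)}\,dx,$$
where $K_1$ depends only on $q$ and $p_1$.

Extending the integrals to infinity gives
$$J_n\le\beta2^{-\beta}\,\Gamma(\beta/2)\sum_{t=1}^n\Big(\frac{32\sigma^2}{p_1t}\Big)^{\beta/2}.\tag{11}$$
Since $\beta2^{-\beta}\le1/(2\ln2)$, this implies the main bounds (3.15) and (3.17) of [GZ, Theorem 2].

For $\beta>2$, put $B=32\sigma^2/(x_0^2p_1)$. Their variants (3.16) and (3.18) have, in place of $J_n$,
$$\frac{B^{\beta/(\beta-2)}}{1-2^{2-\beta}}+K_2,$$
with $K_2$ an absolute constant. Summing over $t$ inside the integral, and using $\sum_{t\ge1}e^{-ct}\le1/c$, gives
$$J_n\le\frac{\beta x_0^\beta B}{2(\beta-2)}\le\frac B{\beta-2}.$$
As $1-2^{2-\beta}\le\beta-2$, this proves both variants when $B\ge1$ or $\beta\ge4$.

In the remaining case, $B<1$ and $2<\beta<4$, inequality (11) gives $J_n\le B^{\beta/2}/(\beta-2)$. So here we obtain the variants with exponent $\beta/2$ in place of the printed $\beta/(\beta-2)$. The printed exponent appears to be a slip: for $B<1$, the geometric series in the display before their (5.19) also yields the exponent $\beta/2$. The difference affects only an additive constant independent of $n$.
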